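\documentclass[11pt]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\def\paragraph{\subsection*}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Pol}{Pol}
\def\W{\mathcal{W}}
\def\T{\mathcal{T}}
\def\U{\mathcal{U}}
\def\Z{\mathcal{Z}}
\def\Hh{\mathcal{H}}
\providecommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\title[On the width of promise problems]{On the width of promise constraint satisfaction problems with small templates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a relational structure with at most three elements and let $B$ be
any finite structure that admits a homomorphism from~$A$. The promise
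constraint satisfaction problem for $(A,B)$ has bounded width if and only if
one explicit finite structure $W(A)$ admits a homomorphism to~$B$. For these
problems, therefore, bounded width is decidable and the width hierarchy
collapses. If $A$ has two elements, the width is either bounded or linear.
The proof combines an expansion of instances with the partite construction
of Ramsey theory.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Roughly speaking, a consistency algorithm inspects $k$ variables of an
instance at a time and accepts if it meets no contradiction. For a
\emph{promise} problem, given by a strong template~$A$ and a weak
template~$B$, one hopes for a statement of this kind:

\begin{quote}\em
There is a number $k$ such that every instance that is $k$-consistent with
respect to~$A$ has a solution in~$B$.
\end{quote}

\noindent
When it holds, the problem has \emph{bounded width}. It often fails. Let $A$
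ask that exactly one variable of each given triple be true, and let $B$ ask
only that the three variables be not all equal. A 3-uniform hypergraph of
large girth and large chromatic number has no solution in~$B$. Yet it is
$k$-consistent with respect to~$A$: it looks like a tree, and the value of a
variable has no influence a few steps away.

For $A=B$ the situation is well understood. The templates of bounded width
were characterised by Barto and Kozik~\cite{BK14} and by Bulatov~\cite{Bul}.
The property is decidable, and the hierarchy of widths collapses.

\begin{thm}[Barto~\cite{Bar}]
\label{thm:barto}
If the constraint satisfaction problem for a finite structure~$A$ has bounded
width, then it is solved by $(2,3)$-minimality.
\end{thm}

The proofs of these results compose polymorphisms, which one cannot do when
$A\ne B$. For promise problems, a characterisation is known of the templates
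solved by arc consistency~\cite{BBKO}. Atserias and Dalmau~\cite{AD} showed
that bounded width, and even sublinear width, requires weak near-unanimity
polymorphisms of all large arities, and that these polymorphisms do not
suffice. Larrauri~\cite{Lar} showed that for several algorithms based on
linear programming and linear equations it is undecidable which promise
problems they solve. To my knowledge, no characterisation of bounded width,
no collapse and no decision procedure has been known, even when $A$ has two
elements. This paper provides all three for $A$ with at most three elements,
with no restriction on~$B$ or on the arities. It does not settle the case of
larger~$A$.

Large girth alone is not enough for this, as a second example shows. Suppose
that some constraints of~$A$ force two Boolean variables to be equal. A long
path of such constraints transmits a value without loss. The algorithm then
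treats a whole connected component of equalities as one variable, and these
components may form short cycles however large the girth of the instance is.

To deal with this we borrow an idea from Foniok's work on classes with
forbidden trees~\cite{Fon}. He records the pieces of the forbidden trees by
new unary relations, proves a Ramsey theorem for the expanded class by the
partite construction, and, following Atserias and Weyer~\cite{AW}, obtains a
finite test structure for tree duality. In our setting a piece of a tree
says that a variable takes its value in a certain set. We make each such
statement an object of its own, shared by all the variables that it concerns,
and give it a numerical label. Along a path, a statement is either passed on
unchanged or replaced by one with a larger label. Thus it can change only a
bounded number of times, and it suffices to make the \emph{expanded} instance
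look like a tree. Ramsey theory then shows that a solution in~$B$ may be
assumed to depend only on the order of the labels.

Section~\ref{sec:prelim} fixes the terminology. The test structure is defined
in Section~\ref{sec:rank} and the expanded instances in
Section~\ref{sec:expand}. The main result is stated in Section~\ref{sec:main}
and its proof is completed in Sections~\ref{sec:lemma} and~\ref{sec:constr}.
Section~\ref{sec:bool} shows that for two-element~$A$ there is no width
between bounded and linear. Some comments close the paper.

\section{Basic definitions}
\label{sec:prelim}

\paragraph{Templates.}
All structures are finite and have the same finite relational signature. We
write $I\to A$ if there is a homomorphism of~$I$ to~$A$. A \emph{template} is
a pair $(A,B)$ of non-empty structures with $A\to B$. The associated promise
problem is to distinguish the instances $I$ with $I\to A$ from those with
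$I\not\to B$.

\paragraph{Width.}
A \emph{$k$-strategy} on~$I$ is a non-empty family $\Hh$ of partial
homomorphisms from~$I$ to~$A$, each defined on at most $k$ elements, such
that
\begin{enumerate}
\item $\Hh$ is closed under restriction, and
\item every member of $\Hh$ defined on fewer than $k$ elements extends
within~$\Hh$ to any further element of~$I$.
\end{enumerate}
The $k$-consistency algorithm accepts exactly the instances that have a
$k$-strategy. The template has \emph{width~$k$} if all these instances admit
a homomorphism to~$B$. It has \emph{bounded width} if it has width~$k$ for
some~$k$; see~\cite{AD,FV}.

\paragraph{Hypergraphs.}
A \emph{cycle} of length $\ell\ge2$ in a family of sets is a cyclic sequence
of $\ell$ distinct members and $\ell$ distinct vertices in which each vertex
lies in the two neighbouring members. The \emph{girth} is the least length of
a cycle. A hypergraph is \emph{linear} if its girth exceeds~$2$.

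\paragraph{Conventions.}
The template $(A,B)$ is fixed, $d=\abs{\dom A}$, and $\rho$ is the largest
arity. We write $[N]$ for $\{1,\dots,N\}$. The assumption $d\le3$ is made only
where it is stated.

\section{Rankings}
\label{sec:rank}

\paragraph{The test structure.}
A \emph{ranking} on a finite set $D$ consists of a non-empty set
$P\subseteq D$, its \emph{support}, and a linear ordering $\prec$ of all
subsets of~$P$ that extends strict inclusion. Its \emph{image} under a
mapping $\pi:D\to E$ has support $\pi[P]$, and in it $X$ precedes $Y$ if
$P\cap\pi^{-1}[X]\prec P\cap\pi^{-1}[Y]$.

\begin{defi}
The elements of the structure $W(A)$ are the rankings on $\dom A$. A tuple
$(\alpha_1,\dots,\alpha_s)$ belongs to $R^{W(A)}$ if there is a ranking on the
set~$R^A$ whose image under the $i$th projection is~$\alpha_i$, for every~$i$.
\end{defi}

The next proof follows the reasoning by which $(2,3)$-minimal instances are
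shown to be Prague instances~\cite{Bar,BK14,BK16}.

\begin{prop}
\label{prop:upper}
If $I$ has a $k$-strategy and $k\ge\max\{3,\rho\}$, then $I\to W(A)$.
\end{prop}

\begin{proof}
Let $\Hh$ be the strategy, and let $P_x$ be the set of values that its members
take at $x\in\dom I$. For $X\subseteq P_x$ and $Y\subseteq P_y$, write
$(x,X)\le(y,Y)$ if every $h\in\Hh$ that is defined on $x$ and $y$ and has
$h(x)\in X$ also has $h(y)\in Y$. As $k\ge3$, this relation is transitive.
For $x=y$ it is inclusion. Extend it to a linear preorder $\preceq$ with the
same equivalence classes. On the subsets of~$P_x$, this defines a
ranking~$\alpha_x$.

Let $(x_1,\dots,x_s)\in R^I$ and let $S\subseteq R^A$ be the set of its images
under members of~$\Hh$. For $X\subseteq P_{x_i}$ put
$X^{(i)}=\{\bar a\in S\colon a_i\in X\}$. As $k\ge\rho$, the $i$th projection
of~$S$ is~$P_{x_i}$, and
\[ X^{(i)}\subseteq Y^{(j)} \iff (x_i,X)\le(x_j,Y). \]
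Hence $\preceq$ induces a linear ordering of the sets $X^{(i)}$ that extends
inclusion. A linear extension of a subposet can be extended to a linear
extension of the whole poset. So we get a ranking with support~$S$ whose
images are $\alpha_{x_1},\dots,\alpha_{x_s}$.
\end{proof}

\paragraph{Labelled sets.}
Fix a positive integer $N$. A \emph{labelled set} is a non-empty finite
set~$D$ with an injective mapping $\lambda$ from its non-empty proper subsets
to~$[N]$ such that $X\subsetneq Y$ implies $\lambda(X)<\lambda(Y)$. If
$\pi:D\to E$ is onto, then $X\mapsto\lambda(\pi^{-1}[X])$ makes $E$ a labelled
set, called a \emph{quotient} of~$D$.

Let $W_N(A)$ be the following structure. Its elements are the labelled subsets
of $\dom A$. Every labelled subset $S$ of~$R^A$ contributes one tuple to the
relation~$R$, namely the tuple of the quotients of~$S$ under the coordinate
projections.

\begin{lem}
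\label{lem:ramsey}
If $N$ is large enough and $W_N(A)\to B$, then $W(A)\to B$.
\end{lem}

\begin{proof}
Let $\phi:W_N(A)\to B$ be a homomorphism. A labelled subset $P$ of $\dom A$
determines a ranking~$\alpha$ with support~$P$. The labellings that
determine~$\alpha$ correspond to the subsets of~$[N]$ of size
$2^{\abs P}-2$, so for each $\alpha$ the mapping $\phi$ colours these subsets.
By Ramsey's theorem there is a set $L\subseteq[N]$ that is homogeneous for
all~$\alpha$ and has at least $2^d$ and at least $2^{\abs{R^A}}$ elements, for
every~$R$. Map $\alpha$ to its colour on~$L$. Every ranking on~$R^A$ can be
realised with labels from~$L$, so this mapping is a homomorphism.
\end{proof}

From now on $N$ is fixed so that Lemma~\ref{lem:ramsey} holds.

\section{The expanded instances}
\label{sec:expand}

\paragraph{Atoms and blocks.}
A \emph{cut} of a labelled set $D$ is a partition $\{X,D\setminus X\}$ into
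two non-empty sets. Its \emph{type} is the pair
$\{\lambda(X),\lambda(D\setminus X)\}$, and its \emph{value} at an element
of~$D$ is the label of the side containing that element. Distinct cuts of~$D$
have distinct types.

An \emph{atom} is a variable equipped with a \emph{type}, which is a
two-element subset of~$[N]$. An \emph{assignment} gives every atom a value
from its type. A \emph{literal} is the statement that a certain atom has a
certain value; this value is the \emph{label} of the literal.

A \emph{block} over~$D$ is a set $C$ of atoms that consists of one atom of the
type of each cut of~$D$. The isomorphism class of the labelled set~$D$ is part
of the data and is called the \emph{type} of the block. (Labelled sets have no
non-trivial automorphisms.) An assignment \emph{satisfies}~$C$ if there is
$a\in D$ such that every atom of~$C$ has the value of its cut at~$a$. This
element is unique, and we say that the assignment \emph{selects} it.

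The literals on the atoms of~$C$ correspond to the non-empty proper subsets
of~$D$: the literal with label $\lambda(X)$ is true exactly when the selected
element lies in~$X$. Therefore:
\begin{equation}
\label{eq:label}
\parbox{0.82\textwidth}{\em If one literal implies another on all assignments
that satisfy a block containing both atoms, then the two literals are equal
or the second has a larger label.}
\end{equation}

\paragraph{Faces and complexes.}
For a quotient $\pi:D\to E$, the atoms of~$C$ that correspond to the cuts
of~$E$ form a block over~$E$, called a \emph{face} of~$C$. An assignment that
selects $a$ in~$C$ selects $\pi(a)$ in the face. A block over~$E$ is
\emph{small} if $\abs E\le d$. A \emph{complex} is a finite set of blocks that
is closed under taking small faces.

Every complex $K$ gives rise to an instance $I(K)$. Its elements are the pairs
$(F,P)$, where $P$ is a labelled subset of $\dom A$ and $F\in K$ is a block
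over~$P$. For every labelled subset $S$ of~$R^A$ and every block $C\in K$
over~$S$, the relation $R^{I(K)}$ contains the tuple
$\bigl((F_1,P_1),\dots,(F_s,P_s)\bigr)$. Here $P_i$ is the quotient of~$S$
under the $i$th projection and $F_i$ is the corresponding face of~$C$.

We need two properties of complexes. The first concerns~$B$ and the second
concerns~$A$.

\paragraph{Selective complexes.}
A type is \emph{relevant} if it is the type of a labelled subset of $\dom A$
or of some~$R^A$. The complex $K$ is \emph{$r$-selective} if for every
$r$-colouring of its small blocks there is an $r$-colouring $c$ of the types
with this property: for each relevant type, $K$ has a block of that type in
which every small face has the colour that $c$ gives to the type of the face.
Put $r_0=\abs{\dom B}^{\abs{\dom W_N(A)}}$.

\begin{lem}
\label{lem:select}
If $K$ is $r_0$-selective and $I(K)\to B$, then $W(A)\to B$.
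\end{lem}

\begin{proof}
Let $\phi:I(K)\to B$ be a homomorphism. Colour a small block~$F$ by the
function $P\mapsto\phi(F,P)$, defined on the labelled subsets of $\dom A$ that
have the type of~$F$, and extended by a fixed value to the others. Let $c$ be
the resulting colouring of types, and let $\psi(P)$ be the value at~$P$ of the
colour of the type of~$P$.

Let $S$ be a labelled subset of~$R^A$. There is a block over~$S$ whose small
faces are coloured according to~$c$. It gives a tuple of $I(K)$, and $\phi$
maps this tuple to $(\psi(P_1),\dots,\psi(P_s))$. Hence $\psi$ is a
homomorphism of $W_N(A)$ to~$B$, and Lemma~\ref{lem:ramsey} applies.
\end{proof}

\paragraph{Tame complexes.}
A \emph{pin} consists of a small block and an element of its labelled set. An
assignment \emph{obeys} the pin if it selects that element in that block. A
set of blocks is \emph{compatible} with a set of pins if some assignment
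satisfies all the blocks and obeys all the pins. For $m\ge1$, the complex~$K$
is \emph{$(k,m)$-tame} if
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} every set of at most $m$ blocks of~$K$ is satisfiable, and
\item\label{T2} whenever a set of at most $dm+1$ blocks of~$K$ is incompatible
with a set of at most $k$ pins on blocks of~$K$, so is some set of at most $m$
blocks of~$K$.
\end{enumerate}

\begin{lem}
\label{lem:strategy}
If $K$ is $(k,m)$-tame, then $I(K)$ has a $k$-strategy.
\end{lem}

\begin{proof}
Giving the element $(F,P)$ a value $a\in P$ amounts to placing a pin on~$F$.
Let $\Hh$ consist of the partial mappings of this kind that are defined on at
most $k$ elements and whose pins are compatible with every set of at most $m$
blocks. The family $\Hh$ is closed under restriction, and by~\ref{T1} it
contains the empty mapping. Suppose that $h\in\Hh$ is defined on a tuple that
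comes from a block $C$ over $S\subseteq R^A$. An assignment that satisfies~$C$
and obeys~$h$ selects an element of~$S$, and this element is the image of the
tuple under~$h$. So $h$ is a partial homomorphism.

Let $h\in\Hh$ be defined on fewer than $k$ elements and suppose that it does
not extend to $(F,P)$. Then for each $a\in P$ some set $\T_a$ of at most $m$
blocks is incompatible with the extension of~$h$ by the value~$a$. Any
assignment that satisfies~$F$ selects some $a\in P$. So
$\{F\}\cup\bigcup_a\T_a$ is incompatible with~$h$. By~\ref{T2}, this
contradicts $h\in\Hh$.
\end{proof}

\paragraph{Forests.}
A \emph{forest} is a sequence $C_1,\dots,C_t$ of blocks, repetitions allowed,
such that for each $j>1$ there is $i<j$ for which
$C_j\cap(C_1\cup\dots\cup C_{j-1})$ is a common small face of $C_i$ and~$C_j$.
This face may be the empty block. Joining each $j$ to its $i$ produces a tree
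in which the occurrences of any atom form a subtree. It follows that a forest
can be listed anew, starting from any of its members.

\begin{lem}
\label{lem:core}
Let $\T$ be a forest that contains the blocks of a set $\Pi$ of at most $k$
pins. If $\T$ is incompatible with~$\Pi$, then so is a set of at most
$2k(N+1)$ of its blocks. Every forest is satisfiable.
\end{lem}

\begin{proof}
Root the tree and place each pin at a node that carries its block. For a
node~$C$, let $F_C$ be the face it shares with its parent; at the root take
the empty block. Consider the assignments that satisfy all blocks, and obey
all pins, at or below~$C$. Let $S_C$ be the set of elements that they select
in~$F_C$.

Subtrees of different children of~$C$ share atoms only through~$C$. Hence
$S_C$ is obtained as follows: take the elements of the labelled set of~$C$
that agree with the pins at~$C$ and project into $S_{C'}$ for every
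child~$C'$, and project them to~$F_C$. In particular, if $C$ carries no pin
and the sets of all its children are full, then $S_C$ is full. This proves
the last claim.

Now let $\T$ be incompatible with~$\Pi$, so the set at the root is empty. Let
$C_0$ be a lowest node with an empty set. Let $U$ be the subtree formed by the
nodes that can be reached downwards from~$C_0$ through nodes whose sets are
not full. For $C\in U\setminus\{C_0\}$ the set $S_C$ is a non-empty proper
subset, so it corresponds to a literal $\ell_C$ on an atom of~$F_C$.

Call a node of~$U$ \emph{special} if it is~$C_0$, or carries a pin, or has
several children in~$U$. Every leaf of~$U$ carries a pin, so there are at most
$2k$ special nodes. The other nodes of~$U$ form at most $2k$ vertical paths.
If $C$ is one of these nodes and $C'$ is its child in~$U$, then $\ell_{C'}$
implies $\ell_C$ within the block~$C$. By~\eqref{eq:label}, we have
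$\ell_C\ne\ell_{C'}$ at most $N$ times on each path.

Keep the special nodes and the nodes at which the literal changes; these are
at most $2k(N+1)$. Suppose that an assignment satisfies the kept blocks and
obeys~$\Pi$. By induction from the leaves it makes every $\ell_C$ true: at a
kept node by the description of~$S_C$ above, and at any other node because
$\ell_C=\ell_{C'}$. At~$C_0$ it then selects an element of the empty
set~$S_{C_0}$, a contradiction.
\end{proof}

A complex is \emph{$n$-acyclic} if every set of at most $n$ of its blocks is
contained in a forest of its blocks.

\begin{lem}
\label{lem:tame}
Let $k\ge1$ and $m=2k(N+1)$. Every $(dm+k+1)$-acyclic complex is
$(k,m)$-tame.
\end{lem}

\begin{proof}
Extend the given blocks, together with the blocks of the pins, to a forest.
Then apply Lemma~\ref{lem:core}.
\end{proof}

\section{Main result}
\label{sec:main}

Let $\W$ be the minion whose $n$-ary members are the rankings on~$[n]$, with
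images as minors. As usual, $\Pol(A,B)$ is the minion of polymorphisms of the
template~\cite{BBKO}.

\begin{thm}
\label{thm:main}
Let $(A,B)$ be a template in which $A$ has at most three elements and all
arities are at most~$\rho$. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $(A,B)$ has bounded width;
\item $(A,B)$ has width $\max\{3,\rho\}$;
\item $W(A)\to B$;
\item there is a minion homomorphism $\W\to\Pol(A,B)$.
\end{enumerate}
In particular, it is decidable whether such a template has bounded width.
\end{thm}

The Ramsey-theoretic content of the theorem is the following statement.

\begin{prop}
\label{prop:exists}
Let $d\le3$. For all $n$ and $r$ there exists an $n$-acyclic $r$-selective
complex.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The structure $W(A)$ is the free structure of~$\W$ generated by~$A$, so (c)
and (d) are equivalent by~\cite[Section~4]{BBKO}.
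Proposition~\ref{prop:upper} shows that (c) implies~(b), and (b) trivially
implies~(a).

Suppose that the template has width~$k$. By Proposition~\ref{prop:exists} and
Lemma~\ref{lem:tame}, there is an $r_0$-selective complex~$K$ that is
$(k,m)$-tame for some~$m$. By Lemma~\ref{lem:strategy}, $I(K)$ has a
$k$-strategy, so $I(K)\to B$. Lemma~\ref{lem:select} gives~(c).

Finally, $W(A)$ is finite and can be computed from~$A$.
\end{proof}

\paragraph{Idea of proof.}
It remains to prove Proposition~\ref{prop:exists}. We use the partite
construction of Ne\v{s}et\v{r}il and R\"odl~\cite{NR81}. It starts from
disjoint blocks and has one step for each type of small block. In that step,
many copies of the current complex are glued along the blocks of the given
type, so that in one of the copies all these blocks must have the same colour.

For $d\le3$, a non-empty small block is either a single atom or a block over a
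three-element set. A block of the second kind has three atoms and we call it
an \emph{edge}. For atoms, the pattern of gluing is a hypergraph of large
girth and large chromatic number. For edges it comes from the girth Ramsey
theorem of Reiher and R\"odl, which needs a linear hypergraph. Two distinct
cuts of a three-element set separate all its elements, and so:
\begin{equation}
\label{eq:linear}
\parbox{0.82\textwidth}{\em Two edges that are faces of the same block and
share two atoms are equal.}
\end{equation}

\section{Partite lemma}
\label{sec:lemma}

A sequence of hypergraphs is a \emph{forest} if each member meets the union of
the earlier ones in at most one vertex, or in a set that is an edge both of
this member and of an earlier one. Such a forest can also be listed starting
from any member. We quote three results.

\begin{thm}[Erd\H{o}s--Hajnal~\cite{EH}]
\label{thm:eh}
For all $s\ge2$, $g$ and $r$ there is an $s$-uniform hypergraph whose girth
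exceeds~$g$ and whose chromatic number exceeds~$r$.
\end{thm}

\begin{thm}[Ne\v{s}et\v{r}il--R\"odl~\cite{NR78}]
\label{thm:order}
For all $s\ge2$ and $g$ there is an $s$-uniform hypergraph of girth greater
than~$g$, with an enumeration of the vertices of each edge, such that under
every linear ordering of the vertex set one of these enumerations is
increasing.
\end{thm}

\begin{thm}[Reiher--R\"odl~\cite{RR}]
\label{thm:rr}
Let $F$ be a uniform hypergraph of girth greater than $g\ge2$, and let
$r\ge1$. There is a hypergraph~$G$ with a system of copies of~$F$ such that
every $r$-colouring of the edges of~$G$ makes some copy in the system
monochromatic, and any at most $g$ copies in the system can be listed as a
forest.
\end{thm}

The last statement is Theorem~1.7 of~\cite{RR}, in the refined form for large
girth announced directly after it and proved in that paper. In that form, any
$\nu$ copies, $2\le\nu\le n$, can be completed to a forest by at most
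$(\nu-2)/(g-1)$ further copies. We take $n=g$, so no further copy is needed.

In Theorem~\ref{thm:rr} the copies need not respect a partition of the
vertices. The next lemma repairs this.

\begin{lem}[Partite Lemma]
\label{lem:partite}
Let $n,r\ge1$. Let $Z$ be a non-empty 3-partite 3-uniform hypergraph with no
isolated vertices and of girth greater than~$2n$. Then there is a 3-partite
3-uniform hypergraph~$H$ with a family~$\Z$ of part-preserving copies of~$Z$
such that:
\begin{enumerate}[label=(\roman*)]
\item every $r$-colouring of the edges of~$H$ makes some member of~$\Z$
monochromatic;
\item if the members of~$\Z$ and the single edges of~$H$ are called
\emph{pieces}, then any at most $n$ pieces are contained in a forest of at
most $2n^2$ pieces.
\end{enumerate}
\end{lem}

\begin{proof}
Put $g=2n$. Enumerate the vertices of~$Z$ so that the first part precedes the
second and the second precedes the third. Let $\mathcal S$ be given by
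Theorem~\ref{thm:order}, with $s$ the number of vertices of~$Z$. Place a copy
of~$Z$ on each edge of~$\mathcal S$, matching the enumerations, and call the
result~$F$.

A cycle of at most $g$ edges of~$F$ cannot lie in one copy of~$Z$. If it
passed through several copies, then merging consecutive edges from the same
copy would reveal a cycle of length at most~$g$ in~$\mathcal S$. So $F$ has
girth greater than~$g$. For the same reason, one of the copies of~$Z$ and the
edges of~$F$ outside it contain no cycle of length at most~$g$. Hence
\begin{equation}
\label{eq:inF}
\parbox{0.82\textwidth}{\em one of the copies of $Z$, together with fewer than
$g$ edges of $F$, can be listed as a forest.}
\end{equation}

Apply Theorem~\ref{thm:rr} to~$F$, and discard the edges of~$G$ that lie in no
copy from the system. Order the vertices of~$G$ linearly. In each copy of~$F$
from the system, choose one copy of~$Z$ whose enumeration is increasing. Every
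$r$-colouring of the edges makes one of the chosen copies monochromatic.

We first check (ii) for the chosen copies and the edges of~$G$. Given at most
$n$ of them, take for each a copy of~$F$ that contains it; for a chosen copy
take the one in which it was chosen. List these as a forest $F_1,\dots,F_t$,
$t\le n$, and let $z_j$ be the intersection of~$F_j$ with its predecessors.
Let $\U_j$ consist of the chosen copy in~$F_j$, the given edges that lie
in~$F_j$, and those $z_i$ that are edges of~$F_j$. Then $\abs{\U_j}\le2n$, and
by~\eqref{eq:inF} the set $\U_j$ is a forest. If $z_j$ is an edge, list $\U_j$
starting from~$z_j$; this edge also occurs in an earlier~$\U_i$. If $z_j$ is a
vertex, start from a member that contains it, if there is one. The
concatenation of these lists is a forest of at most $2n^2$ members.

Now replace each vertex $v$ of~$G$ by $(v,1),(v,2),(v,3)$, and each edge
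$\{v_1<v_2<v_3\}$ by $\{(v_1,1),(v_2,2),(v_3,3)\}$. This is~$H$. The chosen
copies are increasing, so they become part-preserving copies of~$Z$; they
form~$\Z$. The edges of~$H$ correspond bijectively to those of~$G$, which
gives~(i). Shared edges remain shared and no intersection grows, so forests
remain forests. This gives~(ii).
\end{proof}

\section{Partite construction}
\label{sec:constr}

In this section $d\le3$. Two lemmas keep the complexes acyclic during the
construction.

\begin{lem}
\label{lem:girth}
In a $g$-acyclic complex, the edges of any one type form a 3-partite
hypergraph of girth greater than~$g$.
\end{lem}

\begin{proof}
The three parts are given by the types of the atoms. Take at most $g$ edges of
the given type, and a forest that contains them. Order the edges by the first
member of the forest of which they are a face. A block has at most one face of
each type, so there are no ties.

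Let the edge $e$ first appear in~$C_j$. If $e$ had two atoms in earlier
members, these atoms would lie in a small face shared by~$C_j$ and an earlier
member. By~\eqref{eq:linear} this face would be~$e$, contrary to the choice
of~$j$. So each edge meets the union of the previous ones in at most one atom,
and the edges do not form a cycle.
\end{proof}

\begin{lem}
\label{lem:glue}
Let $K_1,\dots,K_t$ be $(n+t)$-acyclic complexes. Suppose that for each $j>1$
the atoms shared by $K_j$ and its predecessors form a small block $F_j$ that
belongs to $K_j$ and to some $K_i$ with $i<j$. Then
$K_1\cup\dots\cup K_t$ is $n$-acyclic.
\end{lem}

\begin{proof}
Let at most $n$ blocks be given. In each $K_j$ take a forest that contains the
given blocks from~$K_j$ and all the $F_i$ that belong to~$K_j$. For $j>1$ list
it starting from~$F_j$. Its members meet the earlier complexes only
within~$F_j$, and $F_j$ occurs in an earlier list. So the concatenation of the
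lists is a forest.
\end{proof}

A \emph{copy} of a complex is its image under an injective renaming of atoms
that preserves the types of atoms and of blocks.

\begin{lem}
\label{lem:step}
Let $K$ be a $3n^2$-acyclic complex and let $\theta$ be a type of small block.
For every~$r$ there is an $n$-acyclic complex~$K'$ such that, for every
$r$-colouring of its blocks of type~$\theta$, some copy of~$K$ in~$K'$ has all
its blocks of type~$\theta$ in one colour.
\end{lem}

\begin{proof}
If $K$ has at most one block of type~$\theta$, take $K'=K$. This covers the
empty block.

Suppose that $\theta$ is a type of edge. Let $Z$ be the hypergraph formed by
the edges of type~$\theta$ in~$K$ and their atoms. By Lemma~\ref{lem:girth},
its girth exceeds~$2n$. Take $H$ and~$\Z$ from Lemma~\ref{lem:partite}. Regard
the vertices of~$H$ as atoms, with types given by the parts, and its edges as
blocks of type~$\theta$. Extend each member of~$\Z$ to a copy of~$K$, using
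new atoms for everything outside~$Z$. Let $K'$ consist of these copies and of
the edges of~$H$ with their faces. The colouring property follows from~(i).

Each piece of~$H$ corresponds to a subcomplex of~$K'$, which is a copy of~$K$
or a single edge with its faces. These subcomplexes cover~$K'$, they are
$3n^2$-acyclic, and they intersect only in vertices of~$H$. Given at most $n$
blocks of~$K'$, choose pieces whose subcomplexes contain them, and extend
these by~(ii) to a forest of $t\le2n^2$ pieces. The corresponding subcomplexes
satisfy the assumptions of Lemma~\ref{lem:glue}, since $n+t\le3n^2$. So the
given blocks lie in a forest.

Suppose that $\theta$ is a type of atom, and let $Z$ be the set of atoms of
this type in~$K$. By Theorem~\ref{thm:eh}, take a $\abs Z$-uniform hypergraph
whose girth exceeds~$n$ and whose chromatic number exceeds~$r$. Identify each
of its edges with~$Z$ and extend it by new atoms to a copy of~$K$. Let $K'$ be
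the union of these copies. Any $n$ of them can be listed so that each shares
at most one atom with its predecessors, and Lemma~\ref{lem:glue} applies
again.
\end{proof}

\paragraph{Proof of Proposition~\ref{prop:exists}.}
Let $K_0$ consist of pairwise disjoint blocks, one of each relevant type,
together with their small faces. It is $n'$-acyclic for every~$n'$. Let
$\theta_1,\dots,\theta_M$ be the types of its small blocks. Put $n_M=n$ and
$n_{i-1}=3n_i^2$. For $i=1,\dots,M$, apply Lemma~\ref{lem:step} to $K_{i-1}$
and~$\theta_i$ to obtain an $n_i$-acyclic complex~$K_i$.

Let the small blocks of~$K_M$ be $r$-coloured. Find a copy of $K_{M-1}$ in
which all blocks of type~$\theta_M$ have the same colour. Inside it find a
copy of $K_{M-2}$ in which the same holds for~$\theta_{M-1}$, and continue. We
end with a copy of~$K_0$ in which the colour of a small block depends only on
its type. Hence $K_M$ is $r$-selective.
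\qed

\section{A note on Boolean templates}
\label{sec:bool}

Let $\dom A=\{0,1\}$. In this case the test structure is easy to describe, and
the lower bound can be made linear.

\paragraph{The four rankings.}
The elements of $W(A)$ are $0$, $1$, $\tilde0$ and~$\tilde1$. The ranking $b$
has support~$\{b\}$. The ranking $\tilde b$ has support $\{0,1\}$ and puts
$\{b\}$ above the other singleton. We say that both of them \emph{prefer}~$b$.

\begin{prop}
\label{prop:four}
A tuple of rankings belongs to $R^{W(A)}$ if and only if there is a set
$S\subseteq R^A$ such that the projections of~$S$ are the supports of the
rankings, and for any two coordinates some member of~$S$ has the preferred
values in both.
\end{prop}

\begin{proof}
Let $S$ have the right projections, and let $L_i\subseteq S$ be the set of
tuples with the preferred value in coordinate~$i$. We need a ranking with
support~$S$ in which $S\setminus L_i\prec L_i$ for all~$i$. If $L_i$ and $L_j$
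are disjoint, this would give
$L_i\preceq S\setminus L_j\prec L_j\preceq S\setminus L_i\prec L_i$, which is
impossible. If the $L_i$ pairwise intersect, put the sets that contain some
$L_i$ above all other sets, and order each of the two groups by a linear
extension of inclusion.
\end{proof}

\begin{exa}
If $A=B$ is a template of 2-SAT, then mapping each ranking to its preferred
value is a homomorphism $W(A)\to A$. If $A=B$ is a template of Horn-SAT, we
map each ranking to the minimum of its support. In the first example of the
introduction, take for $S$ the whole relation $\{100,010,001\}$. Then
$(\tilde0,\tilde0,\tilde0)$ is a tuple of $W(A)$, so $W(A)\not\to B$.
\end{exa}

\paragraph{Linear width.}
The next proof uses sparse random instances, as do the lower bounds
in~\cite{AD}. Here the randomness is applied to the atoms.

\begin{thm}
\label{thm:linear}
Let $A$ have two elements and suppose that $W(A)\not\to B$. Then there are
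$\gamma>0$ and arbitrarily large instances~$I$ such that $I\not\to B$ and $I$
has a $\lfloor\gamma\abs{\dom I}\rfloor$-strategy. Thus a Boolean template
either has width $\max\{3,\rho\}$ or requires linear width.
\end{thm}

\begin{proof}
Take $n$ atoms of each type. For each relevant type that is not small, choose
$cn$ blocks of that type independently and uniformly at random. Together with
all small blocks they form a complex~$K$. Let $q\ge1$ bound the number of
atoms in a block. The instance $I(K)$ has $\Theta(n)$ elements.

\emph{Selection.}
Choose a set of at least $n/r_0$ atoms of each type. The probability that no
random block of a given type lies within these sets is at most
$(1-r_0^{-q})^{cn}$. There are at most $2^{N^2n}$ choices of the sets. So for
a large constant~$c$, with probability tending to~$1$ no choice misses any
type. Applying this to the largest colour classes shows that $K$ is
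$r_0$-selective. By Lemma~\ref{lem:select}, $I(K)\not\to B$.

\emph{Sparsity.}
Let $\delta=1/(12N)$. We claim that for some $\varepsilon>0$, with probability
tending to~$1$, every set $\T$ of $t\le\varepsilon n$ random blocks satisfies
\begin{equation}
\label{eq:sparse}
\sum_{C\in\T}\abs C-\Bigl\lvert\bigcup\T\Bigr\rvert\le(1+\delta)t .
\end{equation}
Expose the atoms of $t$ given blocks one by one. The left-hand side counts the
atoms that repeat an earlier one, and each does so with probability at most
$qt/n$. A violation needs $t+u$ repetitions, where
$u=\lfloor\delta t\rfloor+1$. For $\varepsilon<1/q$, the expected number of
violating sets of size~$t$ is therefore at most
\[ \binom{O(n)}{t}\,2^{qt}\,(qt/n)^{t+u}\le\kappa^t\,(qt/n)^{u}, \]
where $\kappa$ is a constant that does not depend on $\varepsilon$. For small
$\varepsilon$ this is at most $2^{-t}$, and for fixed~$t$ it tends to~$0$. The
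claim follows. Fix a complex $K$ that is selective and
satisfies~\eqref{eq:sparse}.

\emph{Tameness.}
Let $\T$ be a minimal set of blocks that is incompatible with a set of at most
$k$ pins, and let $1\le t=\abs\T\le\varepsilon n$. We show that $t\le10Nk$.

Call an atom of $\bigcup\T$ \emph{active} if it is pinned or lies in two
members of~$\T$. Let $\Gamma$ be the incidence graph between $\T$ and the
active atoms. By minimality, $\Gamma$ is connected. Every block has degree at
least~$2$ in~$\Gamma$, since either value of one atom extends to the block. In
particular $\T$ consists of random blocks. Only pinned atoms can have
degree~$1$. By~\eqref{eq:sparse},
\[ \sum_{v\in\Gamma}(\deg v-2)\le2\delta t . \]
Call a node of~$\Gamma$ \emph{special} if it is a pinned atom or has degree at
least~$3$. The degrees of the special nodes sum to at most
$\Delta=6\delta t+5k$.

Consider a path or cycle $u_0,C_1,u_1,\dots,C_\ell,u_\ell$ in~$\Gamma$ in
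which the blocks and the inner atoms are not special. Fix the value of~$u_0$
and propagate it. Consecutive atoms are distinct. So by~\eqref{eq:label}, at
each step either the next atom is forced to a larger value, or both values
become possible and remain so from then on. This has two consequences.

First, $\Gamma$ is not a cycle without special nodes. In such a cycle, give
$u_0=u_\ell$ its larger value. No larger value can be forced at the end, so
$\T$ would be compatible with the pins. Second, $\ell<N$ for every such path
or cycle. Otherwise any values of $u_0$ and~$u_\ell$ would extend to
$C_1,\dots,C_\ell$, and these blocks could be removed from~$\T$.

So the nodes that are not special form at most $\Delta/2$ paths, each with
fewer than $N$ blocks. There are at most $\Delta/3$ special blocks. Hence
$t\le N\Delta=t/2+5Nk$, that is, $t\le10Nk$.

Put $m=10Nk$, and take $k\ge1$ largest with $2m+1\le\varepsilon n$. The bound
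just proved gives~\ref{T2}, and with no pins it gives~\ref{T1}. By
Lemma~\ref{lem:strategy}, $I(K)$ has a $k$-strategy, and $k=\Theta(n)$.
\end{proof}

\section{Final comments}
\label{sec:final}

\paragraph{Tree duality.}
Mapping a ranking to its support is a homomorphism of $W(A)$ to the power
structure of~$A$, which is the test structure for arc
consistency~\cite{BBKO,FV}. For the templates considered here, the whole gain
of local consistency over arc consistency is thus a linear ordering of the
subsets of each list.

\paragraph{The collapse without algebra.}
For $A=B$ with at most three elements, Theorem~\ref{thm:main} gives a collapse
of the kind stated in Theorem~\ref{thm:barto}. Its proof uses no absorption
theory and never composes two polymorphisms.

\paragraph{Problem.}
Does Theorem~\ref{thm:main} hold for every finite~$A$? The bound $d\le3$ was
used only in Proposition~\ref{prop:exists}, so it would suffice to prove that
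proposition for all~$d$. The obstacle is~\eqref{eq:linear}. Two distinct
quotients with four elements can have a common quotient with three elements,
and then the hypergraph to be coloured is not linear. Our argument would
therefore need a partite lemma for such hypergraphs, and
Theorem~\ref{thm:rr} does not supply one. It would also be interesting to know
whether Theorem~\ref{thm:linear} extends beyond two elements.

\end{document}
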